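\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\classP}{\ensuremath{\mathrm{P}}}
\newcommand{\classNP}{\ensuremath{\mathrm{NP}}}
\newcommand{\classBPP}{\ensuremath{\mathrm{BPP}}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\DG}{\textsc{$d$-Girth}\xspace}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Inapproximability of the Smallest Subgraph of Minimum Degree $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $d$-girth of a graph is the least number of vertices in a subgraph of minimum degree at least $d$. For $d=2$ it is the usual girth. For $d\geq 3$, Peleg, Sau and Shalom [Discrete Appl.\ Math.\ 2013] gave an $O(n/\log n)$-approximation and excluded the ratio $2^{\log^{1-\eps}n}$ unless \classNP\ has quasi-polynomial algorithms. In this paper we determine the exponent of the best approximation ratio. For all fixed $d\geq 3$ and $\eps>0$ we prove the following.
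\begin{itemize}
\item It is \classNP-hard to distinguish graphs of $d$-girth at most $n^{\eps}$ from graphs of $d$-girth at least $n^{1-\eps}$, even if all degrees are $d$ or $d+1$.
\item Unless \classNP\ has quasi-polynomial algorithms, the $d$-girth cannot be approximated within $n/2^{(\log n)^{2/3+\eps}}$.
\item Unless $\classNP\subseteq\classBPP$, the ratio $n^{1-\eps}$ is also impossible on $D$-regular graphs, for every $D>d$.
\end{itemize}
We obtain the same exponent for minimum defensive alliances, and for digraphs already when $d=2$. The reductions start from 3-SAT and do not use the PCP theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}
Imagine that a company wants to try out a new messaging service. Nobody likes to be alone on such a service, so suppose that a person keeps using it only while at least three of his or her friends do. Every participant of the trial costs money, and the company asks for the smallest group that could be moved to the service without anybody leaving. If two friends were enough, the answer would be a shortest cycle in the friendship graph. With three friends the task is of another kind. Every person invited to keep somebody else company brings new demands, and there is no obvious way to make these demands close up early.

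We call a nonempty set of vertices a \emph{$d$-core} if it induces a subgraph of minimum degree at least $d$. The name is often reserved for the largest such set, which is unique and is a standard measure of cohesion in networks~\cite{Seidman83}. One finds it by deleting vertices of degree less than $d$ for as long as possible. This tells us whether a $d$-core exists, but says very little about how small one can be.

\medskip
\noindent\textbf{Small Cores:} The size of a smallest $d$-core of $G$ is called the \emph{$d$-girth} of $G$, and we denote it by $\girth_d(G)$. Small subgraphs of given minimum degree were first studied in extremal graph theory, by Erd\H{o}s, Faudree, Gy\'arf\'as, Rousseau and Schelp~\cite{EFGS88,EFRS90} and by Bollob\'as and Brightwell~\cite{BB89}. We consider the following problem for fixed $d$. It is also known as \textsc{Minimum Subgraph of Minimum Degree $\geq d$}.
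\begin{center}
\noindent\framebox{\begin{minipage}{4.50in}\DG\\
\emph{Input}: An $n$-vertex graph $G$ that has a $d$-core.\\
\emph{Task}: Find a nonempty set $W\subseteq V(G)$ of minimum size such that every vertex of $W$ has at least $d$ neighbors in $W$.
\end{minipage}}
\end{center}
The problem is easy in two cases. For $d\leq 2$ we look for an edge or for a shortest cycle~\cite{IR78}. If the maximum degree is at most $d$, then the $d$-cores are the unions of $d$-regular components.

\medskip
\noindent\textbf{Approximation:} An algorithm has \emph{ratio} $\lambda(n)$ if it always returns a solution of size at most $\lambda(n)$ times the optimum. For \DG, any solution at all achieves ratio $n$. To exclude a ratio $\lambda$, we map satisfiable formulas to graphs with a $d$-core of size at most $a$, and unsatisfiable formulas to graphs in which all $d$-cores are larger than $\lambda a$. The reduction then shows that even the value of the optimum is hard to estimate.

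\medskip
\noindent\textbf{Previous Results:} Amini, Sau and Saurabh~\cite{ASS12} showed that for $d\geq 3$ the problem is $\mathrm{W}[1]$-hard when parameterized by the size of the solution. Amini, Peleg, P\'erennes, Sau and Saurabh~\cite{APPSS12} proved that it has no constant-factor approximation unless $\classP=\classNP$. Peleg, Sau and Shalom~\cite{PSS13} excluded the ratio $2^{\log^{1-\eps}n}$ under the stronger assumption that \classNP\ has no quasi-polynomial algorithms, and they gave a randomized $O(n/\log n)$-approximation. To the best of our knowledge, these are still the best bounds. They leave open every ratio $n^{\delta}$ with $0<\delta<1$.

\medskip
\noindent\textbf{Our Results:} We show that none of these ratios can be achieved. Our main result (Theorem~\ref{thm:main}) says that for all $d\geq3$ and $\eps>0$, it is \classNP-hard to distinguish $\girth_d(G)\leq n^{\eps}$ from $\girth_d(G)\geq n^{1-\eps}$ in graphs of maximum degree $d+1$. So outside the two easy cases above, the trivial ratio has the optimal exponent. In Section~\ref{sec:closed} we produce the gap for closed sets of implication systems, and in Section~\ref{sec:graphs} we transfer it to graphs. There we also obtain a stronger bound under a quasi-polynomial assumption, treat regular graphs, and derive the hardness of finding small defensive alliances. Digraphs are discussed in Section~\ref{sec:concl}.

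The main difficulty is that a union of cores is a core, so no gadget can forbid a core to encode several assignments at once. We first show that a solution that encodes only few assignments must encode a satisfying one. For this we compare partial assignments by their Reed--Solomon fingerprints. Next, a solution that encodes many assignments is forced to use many special elements, called exits. Here the expanders of Guruswami, Umans and Vadhan~\cite{GUV09} ensure that the number of exits used is close to the number of all exits on a logarithmic scale. Finally, we attach a new copy of the construction to every exit, and repeat this a constant number of times.

Several earlier ideas are related to ours. Amplifying a gap by substituting an instance into itself is the method of Karger, Motwani and Ramkumar~\cite{KMR97}, and it underlies the bounds of~\cite{APPSS12,PSS13}. That short consistent lists of labels are hard to find is the Baby PCP theorem, proved combinatorially for lists of constant size by Barto and Kozik~\cite{BK22} and by Guruswami, Ren and Sandeep~\cite{GRS23}. Reed--Solomon codes were recently used to obtain polynomial gaps directly from 3-SAT for the closest vector and nearest codeword problems~\cite{OpenAI26}; see~\cite{Gao26} for subsequent work. Those problems concern linear equations, whereas our constraints are monotone, and our proofs do not rely on these results.

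\section{Preliminaries}\label{sec:prelim}
All graphs are finite and simple, and they are undirected except in Section~\ref{sec:concl}. Logarithms are binary, and $[m]=\{1,\ldots,m\}$. For a binary word $y$, we write $y_{<i}$ and $y_{\leq i}$ for its prefixes of lengths $i-1$ and $i$, and $yb$ for $y$ followed by the bit $b$.

We use two simple facts about cores. Deleting a vertex of degree less than $d$ does not change the family of $d$-cores. If a $d$-core contains a vertex of degree exactly $d$, then it contains all neighbors of this vertex.

An \emph{implication system} consists of a finite set $U$ of \emph{elements} and a collection of \emph{rules} $u\to B$, where $u\in U$ is the \emph{head} and $B\subseteq U\setminus\{u\}$ is the \emph{body}. A set $S\subseteq U$ is \emph{closed} if $S\cap B\neq\emptyset$ for every rule $u\to B$ with $u\in S$. A body may be empty, and then its head belongs to no closed set. The system is \emph{binary} if all bodies have at most two elements. The \emph{weight} $w(u)$ of an element is one plus the number of rules in which it occurs, as the head or in the body. We put $w(X)=\sum_{u\in X}w(u)$, and we call $w(U)$ the \emph{size} of the system.

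The following lemma is Theorem~3.3 of~\cite{GUV09}.

\begin{lemma}[\cite{GUV09}]\label{lem:guv}
Let $m,h,t$ be positive integers, and let $R$ be an irreducible polynomial of degree $m$ over $\F_q$. For a polynomial $f$ over $\F_q$ of degree less than $m$ and for $\gamma\in\F_q$, let
$$g_\gamma(f)=\bigl(f_0(\gamma),\ldots,f_{t-1}(\gamma)\bigr)\in\F_q^t,\qquad\text{where } f_j=f^{h^j}\bmod R.$$
Then every set $X$ of at most $h^t$ such polynomials satisfies
$$\bigl|\{(\gamma,g_\gamma(f))\mid \gamma\in\F_q,\ f\in X\}\bigr|\geq\bigl(q-(m-1)(h-1)t\bigr)|X|.$$
\end{lemma}

We apply it with $q$ and $h$ being powers of two. In this case $f\mapsto f^{h^j}$ is additive, and so $g_\gamma(f+f')=g_\gamma(f)+g_\gamma(f')$; this observation is due to Cheraghchi~\cite{Cheraghchi10}. The polynomial $R$ can be found deterministically in time polynomial in $q$ and $m$~\cite{Shoup90}. For a binary word $y$ of length $i\leq m$, we write $g_\gamma(y)$ for the value of $g_\gamma$ on the polynomial $\sum_{j=1}^{i}y_jZ^{j-1}$.

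\section{Small closed sets in implication systems}\label{sec:closed}
Throughout the paper, $\phi$ is a 3-CNF formula with variables $x_1,\ldots,x_m$ and clauses $C_1,\ldots,C_m$, where $m\geq2$. The two numbers can be made equal by adding unused variables or repeating clauses. Let $t\geq2$ be an integer, let $r$ be the least power of two with $r\geq 2mt$, and set
$$h=r^t,\qquad q=r^{t+1},\qquad K=h^t=r^{t^2}.$$
The constants hidden in the $O$-notation do not depend on $m$ or $t$. Because $q\geq 2mht$, the factor in Lemma~\ref{lem:guv} is at least $q/2\geq1$. Hence
\begin{equation}\label{eq:spread}
\bigl|\{(\gamma,g_\gamma(y))\mid\gamma\in\F_q,\ y\in X\}\bigr|\geq K
\end{equation}
for every set $X$ of at least $K$ binary words of a common length $i\leq m$.

We begin with a system in which the satisfiability of $\phi$ decides how many exits a closed set needs.

\begin{lemma}\label{lem:gadget}
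In time $r^{O(t^2)}$ one can construct a binary implication system $\cS$ of size $r^{O(t^2)}$, with a special element $\rho$ (the \emph{root}) and $mq^{t+1}$ other special elements (the \emph{exits}), such that the following holds.
\begin{itemize}
\item[(i)] Every nonempty closed set contains $\rho$.
\item[(ii)] If $\phi$ is satisfiable, then some nonempty closed set contains exactly $mq$ exits.
\item[(iii)] If $\phi$ is unsatisfiable, then every nonempty closed set contains at least $K$ exits.
\end{itemize}
\end{lemma}

\begin{proof}
We first allow bodies of any size, and make the system binary at the end.

Choose a prime $p$ with $m^2K^2<p\leq 2m^2K^2$. The \emph{fingerprint} of a binary word $y$ of length $i\leq m$ at a point $\alpha\in\F_p$ is $\pi_\alpha(y)=\sum_{j=1}^iy_j\alpha^{j-1}$. Two different words of the same length have equal fingerprints at fewer than $m$ points, since these points are roots of a nonzero polynomial of degree less than $m$. We regard $y$ as an assignment of $x_1,\ldots,x_i$. Let $c_j(y)=1$ if $y$ makes some literal of $C_j$ true, and $c_j(y)=0$ otherwise.

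A \emph{test} is a tuple $\tau=(\alpha,\beta,\gamma,j)\in\F_p\times\F_p\times\F_q\times[m]$. We call $\alpha$ and $\beta$ its \emph{first} and \emph{second point}, $\gamma$ its \emph{seed}, and $C_j$ its \emph{clause}. A test reads a word from left to right, and its \emph{state} after reading $y$ is
$$\sigma_\tau(y)=\bigl(\pi_\alpha(y),\pi_\beta(y),g_\gamma(y),c_j(y)\bigr)\in\Sigma,\qquad\text{where }\Sigma=\F_p\times\F_p\times\F_q^t\times\{0,1\}.$$
The state of the empty word is the zero tuple. When the $i$-th bit $b$ is read, the first three coordinates increase by $b\alpha^{i-1}$, $b\beta^{i-1}$ and $b\,g_\gamma(Z^{i-1})$, and the last coordinate is set to $1$ if $x_i=b$ satisfies $C_j$. This defines a map $\delta_{\tau,i}\colon\Sigma\times\{0,1\}\to\Sigma$ such that
$$\sigma_\tau(yb)=\delta_{\tau,i}(\sigma_\tau(y),b)\quad\text{for all words $y$ of length $i-1$.}$$

The system has three kinds of elements.
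\begin{itemize}
\item The root $\rho$.
\item An exit $(i,\gamma,z)$ for all $i\in[m]$, $\gamma\in\F_q$ and $z\in\F_q^t$.
\item A \emph{step} $(\tau,i,s,b)$ for every test $\tau$, position $i\in[m]$, state $s\in\Sigma$ and bit $b$, subject to two restrictions. If $i=1$, then $s$ is the zero tuple. If $i=m$, then the last coordinate of $\delta_{\tau,m}(s,b)$ is $1$.
\end{itemize}
The rules are the following. A rule whose body would contain its own head holds for every set, and we omit it.
\begin{itemize}
\item[(R1)] Every element $u\neq\rho$ has the rule $u\to\{\rho\}$.
\item[(R2)] For every test $\tau$, the root has a rule whose body consists of the steps of $\tau$ at position $1$.
\item[(R3)] A step $(\tau,i,s,b)$ with $i<m$ has a rule whose body consists of the steps $(\tau,i+1,s',b')$ with $s'=\delta_{\tau,i}(s,b)$.
\item[(R4)] A step $(\tau,i,s,b)$ with $i>1$ has a rule whose body consists of the steps $(\tau,i-1,s',b')$ with $\delta_{\tau,i-1}(s',b')=s$.
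\item[(R5)] Suppose that the second point of a test $\tau$ is the first point of a test $\tau'$. Then every step $(\tau,i,s,b)$ has a rule whose body consists of the steps $(\tau',i,s',b)$ such that the first coordinate of $s'$ equals the second coordinate of $s$.
\item[(R6)] A step $u=(\tau,i,s,b)$ has the rule $u\to\{(i,\gamma,z)\}$, where $\gamma$ is the seed of $\tau$ and $z$ is the third coordinate of $\delta_{\tau,i}(s,b)$.
\end{itemize}

Property (i) is immediate from (R1). To prove (ii), let $y\in\{0,1\}^m$ satisfy $\phi$. Take the root, the steps $(\tau,i,\sigma_\tau(y_{<i}),y_i)$ for all $\tau$ and $i$, and the exits $(i,\gamma,g_\gamma(y_{\leq i}))$ for all $i$ and $\gamma$. The steps at position $m$ exist because $y$ satisfies every clause. The rules (R1)--(R4) and (R6) hold by the definition of $\delta_{\tau,i}$. The rule (R5) holds because both coordinates in question equal $\pi_\beta(y_{<i})$, where $\beta$ is the common point. So the set is closed, and it has $mq$ exits.

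\medskip
We turn to (iii). Let $S$ be a nonempty closed set with fewer than $K$ exits. Our goal is to find a satisfying assignment. For a test $\tau$ and $0\leq i\leq m$, let $L_i(\tau)$ be the set of words $y$ of length $i$ such that
$$(\tau,k,\sigma_\tau(y_{<k}),y_k)\in S\quad\text{for all }k\in[i].$$
Thus $L_0(\tau)$ consists of the empty word, and $yb\in L_i(\tau)$ holds exactly when $y\in L_{i-1}(\tau)$ and $(\tau,i,\sigma_\tau(y),b)\in S$.

\medskip
\noindent{\bf Claim A.} {\it
If $(\tau,i,s,b)\in S$, then $s=\sigma_\tau(y)$ for some $y\in L_{i-1}(\tau)$. Moreover, $L_m(\tau)\neq\emptyset$ for every test $\tau$.}

\begin{proof}[Proof of Claim~A]
We prove the first statement by induction on $i$. For $i=1$ we take the empty word. For $i>1$, (R4) gives a step $(\tau,i-1,s',b')\in S$ with $\delta_{\tau,i-1}(s',b')=s$. By induction, $s'=\sigma_\tau(y')$ for some $y'\in L_{i-2}(\tau)$. Then $y=y'b'$ belongs to $L_{i-1}(\tau)$ and has state $s$.

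Since $\rho\in S$, the rules (R2) and (R3) show that $S$ contains a step of $\tau$ at each position. Applying the first statement to a step at position $m$, we get a word in $L_m(\tau)$.
\end{proof}

The next claim is the heart of the proof. It says that, once some points are discarded, all tests read the same words.

\medskip
\noindent{\bf Claim B.} {\it
For every $i\in\{0,\ldots,m\}$, there are a set $A_i\subseteq\F_p$ with $|A_i|\geq p-imK^2$ and a set $L_i$ of fewer than $K$ words such that $L_i(\tau)=L_i$ for all tests $\tau$ with both points in $A_i$.}

\begin{proof}[Proof of Claim~B]
For $i=0$ we take $A_0=\F_p$, and $L_0$ consists of the empty word. Let $i\geq1$, and suppose that $A_{i-1}$ and $L_{i-1}$ are given. Let $A_i$ be the set of points $\alpha\in A_{i-1}$ for which $\pi_\alpha$ is injective on $L_{i-1}$. There are fewer than $K^2$ pairs of words in $L_{i-1}$, and each pair excludes fewer than $m$ points. Hence $|A_i|\geq p-imK^2>0$. We call a test \emph{good} if both its points are in $A_i$. Every good test $\tau$ has $L_{i-1}(\tau)=L_{i-1}$.

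Let $\tau$ and $\tau'$ be good tests, and suppose that the second point $\beta$ of $\tau$ is the first point of $\tau'$. We show that $L_i(\tau)\subseteq L_i(\tau')$. Let $yb\in L_i(\tau)$, so that $y\in L_{i-1}$ and $(\tau,i,\sigma_\tau(y),b)\in S$. By (R5), $S$ contains a step $(\tau',i,s',b)$ in which the first coordinate of $s'$ is $\pi_\beta(y)$. By Claim~A, $s'=\sigma_{\tau'}(y')$ for some $y'\in L_{i-1}(\tau')=L_{i-1}$. Then $\pi_\beta(y')=\pi_\beta(y)$. As $\beta\in A_i$, this gives $y'=y$. Therefore $yb\in L_i(\tau')$.

Now let $\tau$ and $\tau'$ be any two good tests. Choose a test $\tau''$ whose first point is the second point of $\tau$ and whose second point is the first point of $\tau'$. It is good, so $L_i(\tau)\subseteq L_i(\tau'')\subseteq L_i(\tau')$. By symmetry, $L_i(\tau)$ is the same set for all good tests, and we denote it by $L_i$.

It remains to bound $|L_i|$. Every $\gamma\in\F_q$ is the seed of some good test. By (R6), $S$ thus contains the exit $(i,\gamma,g_\gamma(y))$ for all $\gamma\in\F_q$ and $y\in L_i$. If $|L_i|\geq K$, then by \eqref{eq:spread} these are at least $K$ exits, contrary to the choice of $S$.
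\end{proof}

Because $p>m^2K^2$, the set $A_m$ is nonempty. By Claims~A and~B, there is a word $y\in L_m$. For $j\in[m]$, choose a test $\tau$ with both points in $A_m$ and with clause $C_j$. Then $y\in L_m(\tau)$, and so $(\tau,m,\sigma_\tau(y_{<m}),y_m)$ is a step. The restriction on steps at position $m$ gives $c_j(y)=1$. Hence $y$ satisfies $\phi$, and (iii) is proved.

\medskip
To make the system binary, we replace each rule $u\to\{v_1,\ldots,v_k\}$ with $k\geq3$ by the rules
$$u\to\{v_1,a_1\},\quad a_1\to\{v_2,a_2\},\quad\ldots,\quad a_{k-2}\to\{v_{k-1},v_k\},$$
where $a_1,\ldots,a_{k-2}$ are new elements. A closed set of the old system becomes closed in the new one if we add each $a_j$ for which it meets $\{v_{j+1},\ldots,v_k\}$. Conversely, a closed set of the new system that contains $a_j$ meets $\{v_{j+1},\ldots,v_k\}$. So the old elements of a nonempty closed set form a nonempty closed set of the old system. Properties (i)--(iii) are therefore preserved.

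Finally, $m\leq r$ and $p\leq r^{2t^2+3}$. Thus there are $mqp^2=r^{O(t^2)}$ tests and $2p^2q^t=r^{O(t^2)}$ states. The size of the system and the time needed to construct it are polynomial in these two numbers.
\end{proof}

The system $\cS$ is much larger than $K$, so by itself it gives no gap in the size of closed sets. However, the number of its exits is only $r^{t^2+O(t)}$. Of these, $r^{O(t)}$ suffice in the satisfiable case, whereas $r^{t^2}$ are needed in the unsatisfiable case. When we nest $t$ levels of copies, these three numbers are raised to the power $t$, but the size of $\cS$ is paid for only once.

\begin{lemma}\label{lem:nested}
In time $r^{O(t^3)}$ one can construct a binary implication system of size at most $r^{t^3+O(t^2)}$ such that the following holds.
\begin{itemize}
\item[(i)] If $\phi$ is satisfiable, then there is a nonempty closed set of weight $r^{O(t^2)}$.
\item[(ii)] If $\phi$ is unsatisfiable, then every nonempty closed set has at least $r^{t^3}$ elements.
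\end{itemize}
\end{lemma}

\begin{proof}
Let $\cS_1=\cS$ be the system from Lemma~\ref{lem:gadget}. We construct $\cS_{j+1}$ from $\cS_j$ as follows.
\begin{itemize}
\item Take a copy of $\cS$, which we call the \emph{top} copy. Its root is the root of $\cS_{j+1}$.
\item For each exit $e$ of the top copy, take a new copy $\cS_j^e$ of $\cS_j$, with root $\rho_e$.
\item For each such $e$, add the rules $e\to\{\rho_e\}$ and $\rho_e\to\{e\}$.
\end{itemize}
We claim that $\cS_t$ is the required system.

A closed set of $\cS_{j+1}$ meets the top copy and each $\cS_j^e$ in a closed set of that system. It follows by induction that every nonempty closed set of $\cS_j$ contains the root. Indeed, if a closed set of $\cS_{j+1}$ meets $\cS_j^e$, then it contains $\rho_e$, hence $e$. So it meets the top copy, and Lemma~\ref{lem:gadget}(i) applies.

Suppose that $\phi$ is unsatisfiable. Then every nonempty closed set of $\cS_j$ has at least $K^j$ elements. For $j=1$ this is Lemma~\ref{lem:gadget}(iii). A nonempty closed set of $\cS_{j+1}$ contains the root, and therefore at least $K$ exits $e$ of the top copy. For each of them it contains $\rho_e$, and so by induction it has at least $K^j$ elements in $\cS_j^e$. As $K^t=r^{t^3}$, this proves (ii).

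Suppose that $\phi$ is satisfiable. In the top copy we take the closed set from Lemma~\ref{lem:gadget}(ii), and we continue recursively in $\cS_j^e$ for each of its $mq$ exits $e$. The resulting set is closed in $\cS_t$. The number of copies of $\cS$ that it meets is
$$1+mq+\cdots+(mq)^{t-1}\leq(mq)^t\leq r^{t(t+2)}.$$
The added rules increase the weight of an element by at most two, so each copy of $\cS$ has weight $r^{O(t^2)}$ in $\cS_t$. This proves (i).

In the same way, the total number of copies of $\cS$ in $\cS_t$ is at most $(mq^{t+1})^t\leq r^{t^3+2t^2+2t}$. The bounds on the size and on the running time follow.
\end{proof}

\section{\DG on graphs of small degree}\label{sec:graphs}
In this section $d\geq3$ is fixed, and constants may depend on $d$. An edge acts in both directions, while a rule acts in only one. The next lemma shows that one spare unit of degree is enough to simulate rules by edges.

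For $\ell\geq3$, let $P_\ell$ be the graph with vertex set $\mathbb{Z}_\ell\times[d-1]$ in which $(i,j)$ is adjacent to $(i\pm1,j)$ and to all $(i,j')$ with $j'\neq j$. This graph is connected and $d$-regular.

\begin{lemma}\label{lem:graph}
Given a binary implication system with element set $U$, one can construct in polynomial time a graph $G$ of maximum degree at most $d+1$ and a partition $(V_u)_{u\in U}$ of $V(G)$ with $|V_u|=6(d-1)w(u)$ such that the $d$-cores of $G$ are exactly the sets $\bigcup_{u\in S}V_u$, where $S$ is nonempty and closed.
\end{lemma}

\begin{proof}
For each $u\in U$, take a copy of $P_{6w(u)}$ and let $V_u$ be its vertex set. The $2w(u)$ pairs $\{(3k,2),(3k+1,2)\}$ in $V_u$ are called \emph{sites}. For each rule $u\to B$ we do the following.
\begin{itemize}
\item Choose an unused site of $V_u$ and delete the edge between its two vertices. We call these vertices the \emph{out-ports} of the rule.
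\item For each of the two out-ports and each $v\in B$, choose an unused site of $V_v$ and join the out-port to the first vertex of that site. We call this vertex an \emph{in-port}.
\end{itemize}
A rule uses at most two sites of any set $V_u$, so there are enough sites. An out-port in $V_u$ has $d-1$ neighbors in $V_u$ and $|B|\leq2$ neighbors outside. An in-port has $d$ neighbors in $V_u$ and one outside. All other vertices are called \emph{ordinary}; they have $d$ neighbors, all in $V_u$. In particular, the maximum degree is at most $d+1$.

Let $S$ be nonempty and closed, and let $W=\bigcup_{u\in S}V_u$. Ordinary vertices and in-ports of $W$ have $d$ neighbors in their own part. An out-port of a rule $u\to B$ with $u\in S$ has $d-1$ neighbors in $V_u$, and one more in $V_v$ for $v\in B\cap S$. Thus $W$ is a $d$-core.

Conversely, let $W$ be a $d$-core that meets $V_u$. We show that $V_u\subseteq W$. No two ports of $V_u$ are adjacent. A port in $W$ has at least $d-2\geq1$ neighbors in $W\cap V_u$, and these are ordinary. Hence $W$ contains an ordinary vertex of $V_u$. The vertices $(i,1)$ are ordinary and form a cycle, and every other vertex of $V_u$ has a neighbor on this cycle. So the ordinary vertices of $V_u$ induce a connected graph, and every port is adjacent to one of them. Since ordinary vertices have degree exactly $d$, we obtain $V_u\subseteq W$.

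Therefore $W=\bigcup_{u\in S}V_u$ for some nonempty $S$. If $u\in S$ and $u\to B$ is a rule, then an out-port of this rule has a neighbor in $W\setminus V_u$. This neighbor lies in $V_v$ for some $v\in B$, and so $S$ is closed.
\end{proof}

Putting Lemmas~\ref{lem:nested} and~\ref{lem:graph} together gives our reduction.

\begin{lemma}\label{lem:gap}
There is a constant $c=c(d)$ with the following property. Given $\phi$ and $t$, one can construct in time $r^{O(t^3)}$ an $n$-vertex graph $G$ with all degrees in $\{d,d+1\}$ and with $r^{t^3}\leq n\leq r^{t^3+ct^2}$ such that $\girth_d(G)\leq r^{ct^2}$ if $\phi$ is satisfiable, and $\girth_d(G)\geq r^{t^3}$ otherwise.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:graph} to the system from Lemma~\ref{lem:nested}. The resulting graph has at most $r^{t^3+O(t^2)}$ vertices. It has a $d$-core of size $r^{O(t^2)}$ if $\phi$ is satisfiable, and otherwise it has no $d$-core with fewer than $r^{t^3}$ vertices. Delete vertices of degree less than $d$ for as long as possible; this does not change the $d$-cores. Then add a disjoint copy of $P_\ell$ with $\ell=r^{t^3}$. A $d$-core that meets this copy contains all of it. Hence the graph obtained has all the stated properties.
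\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For all $d\geq3$ and $\eps>0$, it is \classNP-hard to distinguish $\girth_d(G)\leq n^{\eps}$ from $\girth_d(G)\geq n^{1-\eps}$ for $n$-vertex graphs $G$ with all degrees in $\{d,d+1\}$. Consequently, unless $\classP=\classNP$, \DG has no polynomial-time approximation with ratio $n^{1-\eps}$ for any $\eps>0$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:gap} with a constant $t\geq\max\{2,c/\eps\}$. Since $r<4mt$, the reduction runs in polynomial time. We have $r^{ct^2}\leq r^{\eps t^3}\leq n^{\eps}$, and therefore also $r^{t^3}\geq n/r^{ct^2}\geq n^{1-\eps}$. This proves the first statement. The second follows by applying the first with $\eps/3$.
\end{proof}

If we let $t$ grow with the formula, then we get closer to the $O(n/\log n)$ upper bound of~\cite{PSS13}.

\begin{theorem}\label{thm:quasi}
Let $d\geq3$ and $0<\eps<1/3$. Unless $\classNP\subseteq\DTIME(2^{(\log n)^{O(1)}})$, \DG has no polynomial-time approximation with ratio $n/2^{(\log n)^{2/3+\eps}}$, even on graphs of maximum degree $d+1$.
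\end{theorem}

\begin{proof}
Let $m$ be sufficiently large, and use Lemma~\ref{lem:gap} with $t=\lceil(\log m)^{1/\eps}\rceil$. Then $\log r\leq2\log m\leq2t^{\eps}$, so the running time and $n$ are both at most $2^{(\log m)^{O(1)}}$. The ratio between the two bounds on $\girth_d(G)$ is $r^{t^3-ct^2}\geq n/r^{2ct^2}$. Since $\log n\geq t^3$, we have
$$\log r^{2ct^2}\leq4c\,t^{2+\eps}<t^{2+3\eps}\leq(\log n)^{2/3+\eps}.$$
An algorithm with the stated ratio would thus decide the satisfiability of $\phi$ in quasi-polynomial time.
\end{proof}

Our graphs rely on vertices of degree exactly $d$, and one may hope that the problem becomes easier when every vertex has neighbors to spare. We show that it does not. We use a standard property of random regular graphs~\cite[Theorem~4.16]{HLW06}: for all $D\geq3$ and $\xi>0$ there is $\eta>0$ such that, with probability $1-o(1)$, every set $X$ of at most $\eta N$ vertices in a random $D$-regular graph on $N$ vertices has at least $(D-2-\xi)|X|$ edges leaving it. For fixed $D$, such a graph can be sampled in polynomial time by the pairing model.

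\begin{theorem}\label{thm:regular}
Let $D>d\geq3$ and $\eps>0$. Unless $\classNP\subseteq\classBPP$, \DG on $D$-regular graphs has no polynomial-time approximation with ratio $n^{1-\eps}$.
\end{theorem}

\begin{proof}
Let $G$ be an $n$-vertex graph from Theorem~\ref{thm:main}, applied with $\eps/3$. We construct a $D$-regular graph $G^*$ as follows.
\begin{itemize}
\item Let $G'$ consist of two disjoint copies of $G$, and let $T=\sum_{v\in V(G')}(D-\deg v)$. This number is even and at most $2Dn$.
\item Take a random $D$-regular graph $Q$ on $N=4D^2n$ vertices, and choose an induced matching with $T/2$ edges in $Q$. This can be done greedily, because $Q$ has $2D^3n$ edges and each chosen edge excludes at most $2D^2$ of them.
\item Delete the edges of the matching. Join each of their $T$ ends to one vertex of $G'$, so that every $v\in V(G')$ receives $D-\deg v$ new edges.
\end{itemize}
The $d$-cores of $G^*$ that avoid $Q$ are exactly the $d$-cores of $G'$.

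Consider a $d$-core $W$ of $G^*$ with $X=W\cap V(Q)\neq\emptyset$. Let $X_1$ be the set of ends of deleted edges in $X$, and let $X_0=X\setminus X_1$. A vertex of $X_1$ has at least $d-1\geq2$ neighbors in $X$, and they lie in $X_0$ because the matching is induced. Hence $2|X_1|\leq D|X_0|$, that is, $|X_0|\geq2|X|/(D+2)$. A vertex of $X_0$ has at least three neighbors in $X$. So the sum of the degrees in $Q[X]$ is at least $2|X|+|X_0|$, and at most $\bigl(D-2-\frac{2}{D+2}\bigr)|X|$ edges of $Q$ leave $X$. Taking $\xi=1/(D+2)$, we see that with probability $1-o(1)$ all such cores have more than $\eta N$ vertices.

Thus $\girth_d(G^*)\leq n^{\eps/3}$ for a satisfiable formula, and $\girth_d(G^*)\geq n^{1-\eps/3}$ with probability $1-o(1)$ for an unsatisfiable one. As $G^*$ has $O(n)$ vertices, the theorem follows.
\end{proof}

A \emph{defensive alliance}~\cite{KHH04} is a nonempty vertex set $W$ in which every vertex $v$ has at least $\lfloor\deg(v)/2\rfloor$ neighbors. In a $D$-regular graph these sets are the $\lfloor D/2\rfloor$-cores, so for $D\leq5$ a smallest one can be found in polynomial time. Theorems~\ref{thm:main} and~\ref{thm:regular} cover the remaining cases.

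\begin{corollary}\label{cor:alliance}
For every $\eps>0$, it is \classNP-hard to approximate the size of a smallest defensive alliance within $n^{1-\eps}$. Unless $\classNP\subseteq\classBPP$, this ratio cannot be achieved in polynomial time on $D$-regular graphs for any $D\geq6$.
\end{corollary}

\begin{proof}
The second statement is Theorem~\ref{thm:regular} with $d=\lfloor D/2\rfloor$. For the first, take an $n$-vertex graph $G$ from Theorem~\ref{thm:main} with $d=3$, and add three vertices adjacent to all vertices of $G$. The old vertices now have degree $6$ or $7$, so the alliances contained in $V(G)$ are the $3$-cores of $G$. Any other alliance has at least $n/2$ vertices.
\end{proof}

\section{Conclusions}\label{sec:concl}
For every fixed $d$ and every bound $\Delta$ on the degrees, we now know the approximability of \DG up to a factor $n^{o(1)}$. The problem can be solved exactly in polynomial time if $d\leq2$ or $\Delta\leq d$, and in all other cases the ratio $n^{1-\eps}$ is \classNP-hard to achieve.

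In a digraph, the analogous task is to find a smallest nonempty vertex set that induces a subdigraph of minimum in-degree at least $d$. For $d=1$ this is a shortest directed cycle. Here the hardness starts one step earlier.

\begin{theorem}\label{thm:directed}
For all $d\geq2$ and $\eps>0$, it is \classNP-hard to approximate the least order of a subdigraph of minimum in-degree at least $d$ within $n^{1-\eps}$, even in digraphs of maximum in-degree $d+1$.
\end{theorem}

\begin{proof}
For $d\geq3$, take the graph from Theorem~\ref{thm:main} and replace every edge by two opposite arcs. Let $d=2$. We denote by $H_\ell$ the digraph on $\mathbb{Z}_\ell$ with the arcs $(i-1,i)$ and $(i-2,i)$ for all $i$. Starting from the system of Lemma~\ref{lem:nested}, we proceed as follows.
\begin{itemize}
\item For each element $u$, take a copy of $H_{6w(u)}$ with vertex set $V_u$.
\item For each rule $u\to B$, choose an unused vertex $i\in V_u$ divisible by $3$. Delete the arc $(i-1,i)$, and for each $v\in B$ add an arc from the vertex $1$ of $V_v$ to $i$.
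\end{itemize}
All in-degrees are at most $3$. If $S$ is closed, then every vertex of $\bigcup_{u\in S}V_u$ has at least two in-neighbors in this set.

Conversely, let $W\neq\emptyset$ induce a subdigraph of minimum in-degree at least $2$. Call a vertex \emph{ordinary} if it is not divisible by $3$. All in-neighbors of the other vertices are ordinary, so $W$ contains an ordinary vertex. Let $S$ be the set of all $u$ such that $W$ contains an ordinary vertex of $V_u$. Ordinary vertices have in-degree exactly $2$. Those of $V_u$ lie on the directed cycle $1,2,4,5,7,\ldots$, and every other vertex $i\in V_u$ is an in-neighbor of the ordinary vertex $i+1$. Hence $V_u\subseteq W$ for all $u\in S$. The vertex chosen for a rule $u\to B$ has only one in-neighbor in $V_u$. So if $u\in S$, then $W$ contains the vertex $1$ of $V_v$ for some $v\in B$. Thus $S$ is nonempty and closed, and $|W|\geq|S|$.

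We add a disjoint copy of $H_\ell$ with $\ell=r^{t^3}$, so that a solution always exists. This copy is strongly connected with all in-degrees equal to $2$, so a solution that meets it contains it. The optimum and the number of vertices now obey the bounds of Lemma~\ref{lem:gap}, and we finish as in the proof of Theorem~\ref{thm:main}.
\end{proof}

Some questions remain. Is the best possible ratio $n/(\log n)^{O(1)}$, or can one save a factor $2^{(\log n)^{\delta}}$ for some $\delta>0$? Can the reduction in Theorem~\ref{thm:regular} be made deterministic? Finally, our graphs are far from planar. How well can \DG be approximated on planar graphs for $d\in\{3,4,5\}$?

\end{document}
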